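\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Ct}{\mathrm{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Frel}{\mathcal{F}^{\,1}_{**}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Ld}{\mathcal{L}^d}
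\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Per}{Per}

\title[Sharp conditions for relaxation under partial coercivity]{Sharp growth conditions for the relaxation of partially coercive functionals on BV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Lp^1$-relaxation of $\int_\Omega f(x,u,\nabla u)\dd x$ on all of $\BV(\Omega;\R^m)$ when $g(x,y)|A|\le f(x,y,A)\le Cg(x,y)(1+|A|)$ for a continuous weight $g\ge0$. The representation theorem of Rindler \& Shaw assumes quasiconvexity, a compatibility condition between $f$ and its recession function, integrability of $g(x,u(x))$, and radial monotonicity of $g$. We remove the first three assumptions. In place of the fourth, it is enough, for instance, that $g$ be independent of $x$, or bounded, or bounded away from zero at infinity. Some condition on $g$ is unavoidable: the relaxation of $\int_\Omega g(x,u)|\nabla u|\dd x$ can be nonlocal. We determine exactly which monotone bounds $\gamma(|y|)\le g(x,y)\le\Gamma(|y|)$ guarantee the representation. We also answer a question of Rindler \& Shaw by showing that the $\Lp^1$ and weak* relaxations can differ under their hypotheses.
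\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. The subject of this paper is the functional
\[
\F[u]:=\int_\Omega f(x,u(x),\nabla u(x))\dd x,\qquad u\in\W^{1,1}(\Omega;\R^m),
\]
and the value at $u\in\BV(\Omega;\R^m)$ of its relaxation
\[
\Frel[u]:=\inf\Bigl\{\liminf_{j\to\infty}\F[u_j] : (u_j)_j\subset\W^{1,1}(\Omega;\R^m),\ u_j\to u\text{ in }\Lp^1\Bigr\}.
\]
Such functionals bound from below the phase transition energies $\int_\Omega\eps^{-1}g(x,u)^2+\eps h(x,u,\nabla u)^2\dd x$, with $f=gh$. The weight $g$ then vanishes at the preferred phases and may behave in any way for large $|u|$. Our standing assumptions on $f\colon\overline\Omega\times\R^m\times\R^{m\times d}\to[0,\infty)$ allow for this:
\begin{enumerate}
\item[(F1)] $f$ is Borel, continuous in $(y,A)$, and \emph{partially coercive}: for some continuous $g\colon\overline\Omega\times\R^m\to[0,\infty)$ and $C_0\ge1$,
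\[
g(x,y)|A|\le f(x,y,A)\le C_0\,g(x,y)(1+|A|).
\]
\item[(F2)] For every $(x_0,y_0)\in\Omega\times\R^m$,
\[
|A|^{-1}|f(x,y,A)-f(x_0,y_0,A)|\to0\quad\text{as }(x,y)\to(x_0,y_0)\text{ and }|A|\to\infty.
\]
\end{enumerate}
Condition (F2) holds whenever the \emph{strong recession function} $f^\infty(x,y,A)$, the limit of $t^{-1}f(x',y',tA')$ as $(x',y',A')\to(x,y,A)$ and $t\to\infty$, exists everywhere. In that case any Carath\'eodory integrand acquires the regularity in (F1) once it is replaced by $f^\infty$ on a null set of points $x$.

Integrands $f=f(A)$ were treated by Ambrosio \& Dal Maso~\cite{ADM}. Fonseca \& M\"uller~\cite{FM93} obtained an integral representation for partially coercive quasiconvex integrands that are bounded in $y$ and obey localisation hypotheses in $(x,y)$. See \cite{BFM,FL} for developments, \cite{RZ} for a coercive version without quasiconvexity, and \cite{Hug} for recent work in one dimension.

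The closest result to ours is Theorem~A of Rindler \& Shaw~\cite{RS}, which needs neither boundedness in $y$ nor localisation hypotheses. It assumes that $f$ is quasiconvex, that $g$ satisfies the monotonicity condition (G1) below, and that $f^\infty$ exists and is \emph{compatible} with $f$: for all $\eps,L>0$ there is $T>0$ with
\begin{equation}\label{compat}
|(f-f^\infty)(x,y,A)|\le\eps g(x,y)(1+|A|)\quad\text{if }|y|\le L,\ |A|\ge T.
\end{equation}
It also confines $u$ and the $u_j$ to the class $\mathcal G$ of maps with $g(\cdot,u)\in\Lp^1(\Omega)$. We ask how much of this is needed.

To state the answer we use a surface density defined through $f$ itself, as in the global method of Bouchitt\'e, Fonseca \& Mascarenhas~\cite{BFM}. Let $\bB$ be the unit ball of $\R^d$, and $\omega_{d-1}$ the volume of the unit ball of $\R^{d-1}$. For $a,b\in\R^m$ and $\nu\in\partial\bB$, let $u_{a,b,\nu}(z)$ equal $a$ if $z\cdot\nu>0$ and $b$ otherwise. Put
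\begin{align*}
\A(a,b,\nu)&:=\{v\in(\W^{1,1}\cap\Lp^\infty)(\bB;\R^m): v=u_{a,b,\nu}\text{ on }\partial\bB\},\\
\F_{x,r}[v]&:=\int_{\bB} r f\bigl(x+rz,v(z),r^{-1}\nabla v(z)\bigr)\dd z.
\end{align*}
A \emph{cell sequence} $(r_n,v_n)$ consists of radii $r_n\to0$ and maps $v_n\in\A(a,b,\nu)$ that are bounded in $\Lp^1$. Define
\begin{equation}\label{defS}
S_f(x,a,b,\nu):=\frac1{\omega_{d-1}}\inf\Bigl\{\liminf_{n\to\infty}\F_{x,r_n}[v_n]:(r_n,v_n)\text{ is a cell sequence}\Bigr\}.
\end{equation}
Let $Qf$ be the quasiconvex envelope in $A$, and $(Qf)^\#(x,y,A):=\limsup_{t\to\infty}t^{-1}Qf(x,y,tA)$. The candidate for the relaxation is
\begin{align*}
\E[u]:={}&\int_\Omega Qf(x,u,\nabla u)\dd x+\int_\Omega(Qf)^\#\Bigl(x,u,\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Bigr)\dd|D^cu|\\
&+\int_{\J_u}S_f(x,u^+,u^-,n_u)\dd\Hd\ \in[0,\infty].
\end{align*}

For a weight $G\ge0$, let $\gd^G_x(a,b)$ be the infimum of $\int_0^1G(x,c)|c'|\dd t$ over Lipschitz curves $c$ joining $a$ and $b$. Let $\rho(y)$ be the distance from $0$ to $y$ for the weight $\min_xg(x,\cdot)$. By \emph{radial bounds} we mean continuous functions $0<\gamma\le\Gamma$ on $[0,\infty)$, with $\gamma$ nonincreasing and $\Gamma$ nondecreasing. The weight \emph{obeys} them if, for some $R>0$,
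\[
\gamma(|y|)\le g(x,y)\le\Gamma(|y|)\quad\text{for all }x\in\overline\Omega,\ |y|\ge R .
\]

\begin{alphtheorem}\label{thmA}
Let $f$ satisfy \textup{(F1)} and \textup{(F2)}. Assume that any one of the following holds, with positive constants $c,C,R$ independent of $x\in\overline\Omega$:
\begin{enumerate}
\item[\textup{(G1)}] $g(x,y)\le Cg(x,ty)$ for $|y|\ge R$ and $t\ge1$;
\item[\textup{(G2)}] $g(x,y)\ge c$ for $|y|\ge R$;
\item[\textup{(G3)}] $\gd^g_x(0,y)\le C(1+|y|+\rho(y))$ for all $y$;
\item[\textup{(G4)}] $g$ obeys radial bounds with $\int_1^\infty\gamma(t)\dd t=\int_1^\infty\frac{\mathrm dt}{t\Gamma(t)}=\infty$.
\end{enumerate}
Then
\begin{equation}\label{formula}
\Frel[u]=\E[u]
\end{equation}
for every $u\in\BV(\Omega;\R^m)$. If $\Hd(\J_u)=0$, then \eqref{formula} holds without any of \textup{(G1)--(G4)}.
\end{alphtheorem}

Condition (G3) holds for every bounded weight and for every weight independent of $x$. Thus nothing beyond continuity is asked of a weight $g=g(y)$. An example that is neither bounded nor covered by (G1) is $g(y)=|\det y-1|$ on $\R^{2\times2}$. Under (G1), (G3) or (G4) our recovery sequences consist of bounded maps, so the relaxation restricted to $\mathcal G$ agrees with $\Frel$.

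One would like \eqref{formula} to follow from (F1) and (F2) alone. This is false, and the next theorem gives the exact range of validity in terms of the growth of $g$.

\begin{alphtheorem}\label{thmB}
Let $d,m\ge2$ and let $\gamma,\Gamma$ be radial bounds. Consider all $\Omega$ and all $f$ satisfying \textup{(F1)} and \textup{(F2)} with a weight that obeys these bounds.
\begin{enumerate}[\upshape(i)]
\item Formula \eqref{formula} always holds on $\BV\cap\Lp^\infty$ if and only if
\[
\sup\Gamma<\infty\qquad\text{or}\qquad\int_1^\infty\gamma(t)\dd t=\infty.
\]
Otherwise, there is such an integrand $f=g(x,y)|A|$ whose relaxation on two-valued maps is not the integral over $\J_u$ of any density $\Theta(x,u^+,u^-,n_u)\ge0$.
\item Formula \eqref{formula} always holds on $\BV$ if and only if
\[
\sup\Gamma<\infty,\qquad\text{or}\qquad\inf\gamma>0,\qquad\text{or}\qquad\int_1^\infty\gamma(t)\dd t=\int_1^\infty\frac{\mathrm dt}{t\Gamma(t)}=\infty.
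\]
\end{enumerate}
\end{alphtheorem}

This is a characterisation of classes of weights. We do not claim that one of (G1)--(G4) is necessary for an individual integrand.

When $f^\infty$ exists, the surface densities of \cite{FM93,RSlift} and of \cite{RS} are, respectively,
\begin{align*}
K_f(x,a,b,\nu)&:=\frac1{\omega_{d-1}}\inf_v\int_\bB f^\infty(x,v,\nabla v)\dd z,\\
H_f(x,a,b,\nu)&:=\frac1{\omega_{d-1}}\liminf_{r\to0}\ \inf_{\|v\|_1\le2\|u_{a,b,\nu}\|_1}\int_\bB f^\infty(x+rz,v,\nabla v)\dd z,
\end{align*}
where $v$ ranges over the smooth members of $\A(a,b,\nu)$.

\begin{alphcorollary}\label{corC}
Assume \textup{(F1)}, the existence of $f^\infty$, and one of \textup{(G1)}, \textup{(G2)}, \textup{(G4)}.
\begin{enumerate}[\upshape(i)]
\item If \eqref{compat} holds, then $S_f$ may be replaced by $H_f$ in \eqref{formula}.
\item Let $x\in\Omega$. If the zero set of $g(x,\cdot)$ is a finite union of sets of $\gd^g_x$-diameter zero, then $S_f(x,\cdot)=K_f(x,\cdot)$.
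\end{enumerate}
\end{alphcorollary}

Part (i) contains the theorem of Rindler \& Shaw. Part (ii) applies to finitely many wells, each a point or a connected $\Ct^1$-submanifold, and gives the classical density with no localisation or compatibility hypothesis. It was left open in \cite[Section~3]{RS} whether $H_f\ne K_f$ is possible for an integrand covered both by that paper and by the weak* relaxation theorem of~\cite{RSlift}. Example~\ref{exKoch} shows that it is. The same example shows that (i) fails without \eqref{compat}, so the change of density in Theorem~\ref{thmA} is necessary.

The paper is organised as follows. Section~\ref{secprelim} collects the tools, and Section~\ref{secex} contains the counterexamples. The lower bound is proved by the blow-up method of \cite{FM92,FM93}, at diffuse points in Section~\ref{secdiff} and at jump points in Section~\ref{secjump}. We use three known devices there: De Giorgi's averaging over truncations, the logarithmic choice of a level set from \cite[Lemma~2.8]{FM92}, and composition with geodesic distances as in \cite{FT,Amb}. Section~\ref{secrec} gives the upper bound and completes the proofs. It starts from a Vitali covering, as do \cite{BFM,RSlift,RS}. The additional point is that $u$ is left untouched wherever it is large and the covering is iterated, so that no control of $g$ at infinity enters.

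\section{Preliminaries}\label{secprelim}

We write $B^m_L$ for the closed ball of radius $L$ about $0\in\R^m$, and $P_L$ for the nearest point projection onto it. Lebesgue measure is $\Ld$ or $|\cdot|$. For a locally Lipschitz map $\phi$, the number $\lip\phi(y)$ is the limit as $\delta\to0$ of its Lipschitz constant on $B(y,\delta)$. A function $\psi\ge0$ is \emph{proper} if its sublevel sets are compact.

\subsection{BV-functions}
Off the jump set $\J_u$ we identify $u\in\BV$ with its approximate limit and set $u^\pm:=u$. Thus $u^\pm$ are defined $\Hd$-almost everywhere. Let $\widetilde Du:=\nabla u\,\Ld+D^cu$ and
\[
Y_M:=\{x:\max(|u^+(x)|,|u^-(x)|)\ge M\}.
\]
Besides the coarea formula, the Poincar\'e and trace inequalities and the Besicovitch theorems, we use the following facts; see \cite[Chapter~3]{AFP} and, for the last item, \cite[Section~2]{RS}.

\emph{Locality and chain rule.} We have $\widetilde Du=\widetilde Dw$ on the set where the approximate limits of $u$ and $w$ agree. If $\phi$ is Lipschitz, then $\phi\circ u\in\BV$ has one-sided limits $\phi(u^\pm)$, and $|\widetilde D(\phi\circ u)|\le\lip\phi(u)|\widetilde Du|$. Now let $\psi\ge0$ be proper and locally Lipschitz. Applying this to $\min(\psi,k)$, and using the Poincar\'e inequality as $k\to\infty$, we get
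\begin{equation}\label{chain}
\int\lip\psi(u)\dd|\widetilde Du|+\int_{\J_u}|\psi(u^+)-\psi(u^-)|\dd\Hd<\infty\quad\Longrightarrow\quad\psi\circ u\in\BV.
\end{equation}

\emph{Cutting.} If $w\in\BV\cap\Lp^\infty$ and $F$ has finite perimeter, then $w\one_F\in\BV$. Its derivative is $Dw$ where $F$ has density $1$ and vanishes where $F$ has density $0$. On the reduced boundary $\partial^*F$ it jumps between $0$ and the inner trace of $w$. In particular, let $\psi$ be proper and continuous, and let $\{\psi(u)>t\}$ have finite perimeter. Then $u\one_{\{\psi(u)\le t\}}\in\BV\cap\Lp^\infty$, and its new jumps join $0$ to points of $\{\psi\le t\}$.

\emph{Strict convergence.} On a Lipschitz domain, every $\BV$ map is a strict limit of $\W^{1,1}$ maps with the same trace. Traces converge in $\Lp^1$ under strict convergence. So do integrals of continuous positively one-homogeneous functions of the derivative, by Reshetnyak's theorem. For $\Hd$-almost every $x\in\J_u$, the maps $u(x+r\,\cdot)$ converge strictly on $\bB$ to $u_{u^+(x),u^-(x),n_u(x)}$ as $r\to0$.

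\subsection{Integrands}
Fix a dense sequence $(\phi_i)_{i\ge1}$ in $\Ct^1_c((0,1)^d;\R^m)$ with $\phi_1=0$, and extend each $\phi_i$ periodically. Dacorogna's formula \cite[Theorem~6.9]{Dac} gives
\begin{equation}\label{Qf}
Qf(x,y,A)=\inf_i\int_{(0,1)^d}f(x,y,A+\nabla\phi_i(z))\dd z.
\end{equation}
Hence $Qf$ is Borel and satisfies the two bounds in (F1). Being quasiconvex with linear growth, it is Lipschitz in $A$. So is $(Qf)^\#$, and $g|A|\le(Qf)^\#\le C_0g|A|$.

For every $(x_0,y_0)\in\Omega\times\R^m$ and $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{Qcont}
Qf(x,y,A)\le Qf(x_0,y_0,A)+\eps|A|+C_\eps\quad\text{for all $A$ and all $(x,y)$ near $(x_0,y_0)$.}
\end{equation}
If $g(x_0,y_0)=0$, this follows from (F1). Otherwise, for any $\eps'>0$, (F1) and (F2) give $f(x,y,\cdot)\le(1+\eps')f(x_0,y_0,\cdot)+C_{\eps'}$ near $(x_0,y_0)$, and this inequality passes to the envelopes.

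\begin{theorem}[Ambrosio \& Dal Maso \cite{ADM}]\label{thmADM}
Let $k$ be quasiconvex with $0\le k(A)\le C(1+|A|)$, and let $B$ be a ball. If $v_j\in\W^{1,1}(B;\R^m)$ converge in $\Lp^1$ to $v\in\BV(B;\R^m)$, then
\[
\liminf_{j\to\infty}\int_Bk(\nabla v_j)\dd x\ge\int_Bk(\nabla v)\dd x+\int_Bk^\#\Bigl(\frac{\mathrm dD^sv}{\mathrm d|D^sv|}\Bigr)\dd|D^sv|.
\]
\end{theorem}

\subsection{Surface energies}
Let $S^{\mathrm b}_f$ be defined by \eqref{defS} using only cell sequences that are bounded in $\Lp^\infty$. Let $\E^{\mathrm b}$ be $\E$ with $S_f^{\mathrm b}$ in place of $S_f$.

The quantity $\F_{x,r}[v]$ is continuous in $(x,r,v)$, $r>0$, when $v$ converges in $\W^{1,1}$ with a uniform $\Lp^\infty$ bound. To see this, change variables back to $B(x,r)$ and apply Vitali's convergence theorem. By the Meyers--Serrin construction, smooth maps are dense in $\A(a,b,\nu)$ for this convergence.

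\begin{lemma}\label{lemS}
The densities $S_f$ and $S_f^{\mathrm b}$ are Borel, and
\begin{equation}\label{Supper}
S_f(x,a,b,\nu)\le S_f^{\mathrm b}(x,a,b,\nu)\le C_dC_0\,\gd^g_x(a,b).
\end{equation}
If $\phi\colon\R^m\to\R$ is locally Lipschitz and $v\in\A(a,b,\nu)$, then
\begin{equation}\label{calib}
\omega_{d-1}|\phi(a)-\phi(b)|\le\int_\bB|\nabla(\phi\circ v)|\dd z.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\vartheta\in\W^{1,1}(\bB;[0,1])$ with trace $\one_{\{z\cdot\nu>0\}}$ and norm depending only on $d$. A map $v\in\A(a,b,\nu)$ can be adapted to nearby data $(a',b',\nu')$ by adding $(a'-a)\vartheta+(b'-b)(1-\vartheta)$ and rotating $\bB$ slightly. Therefore, for $p=1$ or $p=\infty$,
\[
\inf\{\F_{x,r}[v]: r<\min(1/j,\dist(x,\partial\Omega)),\ v\in\A(a,b,\nu),\ \|v\|_p<k\}
\]
is upper semicontinuous in $(x,a,b,\nu)$. Applying $\omega_{d-1}^{-1}\inf_k\sup_j$ gives $S_f$ or $S_f^{\mathrm b}$, so both are Borel.

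Given a Lipschitz curve $c$ from $b$ to $a$ and $\eps>0$, reparametrise it on $[0,1]$ so that $(g(x,c)+\eps)|c'|$ is a constant $\ell$. Then $c\circ\vartheta\in\A(a,b,\nu)$ and $\limsup_{r\to0}\F_{x,r}[c\circ\vartheta]\le C_0\ell\|\nabla\vartheta\|_1$. This proves \eqref{Supper}. Finally, the divergence theorem gives $\int_\bB\partial_\nu(\phi\circ v)\dd z=\omega_{d-1}(\phi(a)-\phi(b))$.
\end{proof}

For a continuous weight $G$, we measure the singular part of $w\in\BV$ on a Borel set $B$ by
\[
\Rs_G[w;B]:=\int_BG(x,w)\dd|D^cw|+\int_{B\cap\J_w}\gd^G_x(w^+,w^-)\dd\Hd .
\]
We omit $B$ when it is the whole domain. Put $g_L(x,y):=g(x,P_Ly)$. The following result is proved in Section~\ref{secremove}, independently of Sections~\ref{secex}--\ref{secjump}.

\begin{proposition}\label{propsmooth}
Let $w\in\BV(\Omega;\R^m)$ and $\eps>0$, and suppose that one of the following holds:
\begin{enumerate}[\upshape(a)]
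\item $G=1+g$ and $\Rs_G[w]<\infty$;
\item $G=g_L$ and $|w|\le L$;
\item $G=g$ and $w$ is bounded.
\end{enumerate}
Then there is $v\in\W^{1,1}(\Omega;\R^m)$ with the same trace as $w$ such that $\|v-w\|_1<\eps$ and
\[
\int_{\{v\ne w\}}f(x,v,\nabla v)\dd x\le C_dC_0\,\Rs_G[w]+\eps.
\]
In case \textup{(b)} we have $|v|\le L$, and in case \textup{(c)} $v$ is bounded.
\end{proposition}

For $r\le1$ the integrand of $\F_{x,r}$ satisfies (F1) on $\bB$, with weight $g(x+rz,y)$ and the same $C_0$. The proposition thus applies to $\F_{x,r}$ with a constant independent of $r$.

\section{Comparison of surface energies and failure of the formula}\label{secex}

\subsection{$S_f$ versus $H_f$ and $K_f$}
The first example rests on Whitney's discovery \cite{Whi} that a $\Ct^1$ function need not be constant on an arc of critical points.

\begin{example}\label{exKoch}
Let $Z\subset\R^2$ be the von Koch curve from $b=0$ to $a=e_1$. Put $\alpha:=\log4/\log3-1$ and $g_0(y):=\min(1,\dist(y,Z)^\alpha)$. The natural parameter $\phi\colon Z\to[0,1]$ satisfies $|\phi(y)-\phi(y')|\le C|y-y'|^{1+\alpha}$. By Whitney's extension theorem \cite[Chapter~VI, Theorem~4]{Ste}, it extends to a function with finite $\Ct^{1,\alpha}(\R^2)$ norm and $\nabla\phi=0$ on $Z$. So $\beta|\nabla\phi|\le g_0$ for some $\beta>0$, and \eqref{calib} yields
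\begin{equation}\label{koch}
\int_\bB g_0(v)|\nabla v|\dd z\ge\beta\,\omega_{d-1}\quad\text{for all }v\in\A(a,b,\nu).
\end{equation}
Let $h_k:=(3/4)^k$. The $k$-th polygon in the construction of $Z$ has length $1/h_k$ and lies within $3^{-k}$ of $Z$, so $g_0\le h_k$ on it. Take $\Omega=(-\frac12,\frac12)^d$ and $u=u_{a,b,e_d}$. Let $u_k=u_k(x_d)$ run through this polygon at constant speed $h_k^{-2}$ for $h_k\le x_d\le2h_k$, and be constant on either side. Then $u_k\to u$ in $\Lp^1$.

(i) Let $f=(g_0(y)-|x_d|)^+|A|$. This integrand is convex in $A$ and equal to $f^\infty$. Its weight is bounded and equals $1-|x_d|$ for large $|y|$. So the main theorems of both \cite{RS} and \cite{RSlift} apply. Since $\F[u_k]=0$, we have $\Frel[u]=0$, and hence $H_f=0$ almost everywhere on $\J_u$. But $K_f\ge\beta$ on $\J_u$ by \eqref{koch}. The weak* relaxation at $u$, which is $\int_{\J_u}K_f\dd\Hd$ by \cite{RSlift}, is therefore positive.

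(ii) Let $f=g_0(y)|A|+\beta^{-1}\bigl(g_0(y)|A|-1/g_0(y)\bigr)^+$, with $f=0$ for $y\in Z$. This integrand is continuous and convex in $A$, with $f^\infty=(1+\beta^{-1})g_0|A|$. It meets every hypothesis of \cite[Theorem~A]{RS} except \eqref{compat}. Its second term vanishes along $u_k$, so $\Frel[u]\le1$. However, $H_f\ge1+\beta$ on $\J_u$ by \eqref{koch}, and $\Hd(\J_u)=1$.
\end{example}

\subsection{A nonlocal relaxation}
Nonlocal $\Lp^1$-relaxations are known for the area functional in higher codimension \cite{AcDM}. Here the cause is different. A cheap transition will pass through very large values of $y$, and it can only be used along a whole hyperplane at once.

\begin{proposition}\label{propnonlocal}
Let $m\ge2$ and let $\gamma,\Gamma$ be radial bounds with $\int_0^\infty\gamma<\infty$ and $\sup\Gamma=\infty$. Let $D=(0,1)^{d-1}$ and $\Omega=D\times(-1,1)$. There is a positive weight $g$ obeying these bounds such that, for $f=g|A|$, the restriction of $\Frel$ to $\BV(\Omega;\{\pm e_1\})$ is not of the form $\int_{\J_u}\Theta(x,u^+,u^-,n_u)\dd\Hd$ with $\Theta\ge0$ Borel.
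\end{proposition}

\begin{proof}
\emph{Step 1: The weight.} Write $x=(x',s)$. Put $\kappa:=2\int_0^\infty\gamma$ and $W:=4\kappa$. Choose continuous functions $\xi,\beta\colon\R\to[0,2]$ of integral $1$, supported in $(-1,1)$ and $(1,2)$ respectively. Choose $\zeta\in\Ct_c((2,4);[0,1])$ with $\zeta(3)=1$. Let $\Lambda_k:=4^k\Lambda_0$, where $\Lambda_0\ge1$ is fixed in Step~3. Pick $L_1\ge3$ and $L_{k+1}\ge4L_k$ with $\Gamma(L_k)\ge\gamma(0)+2W+2\Lambda_k$. Set
\[
\eps_k:=L_k^{-1}\Lambda_k^{-1/2},\qquad I_k:=(2\eps_k,3\eps_k),
\]
so that $\eps_{k+1}\le\eps_k/8$. Let $\alpha_k\in\Ct_c(I_k;[0,1])$ equal $1$ on some interval, and let $\bar\alpha_k\in\Ct_c((\eps_k,4\eps_k);[0,1])$ equal $1$ on $I_k$. Define
\[
g(x,y):=\gamma(|y|)+W\xi(y_1)\Bigl(1-\sum_{k\ge1}\alpha_k(s)\zeta\Bigl(\frac{|y|}{L_k}\Bigr)\Bigr)+\sum_{k\ge1}\Lambda_k\bar\alpha_k(s)\beta\Bigl(\frac{|y|}{L_k}\Bigr).
\]
The sums are locally finite and their terms are supported in disjoint shells. Hence $g$ is continuous and obeys the bounds. The second term is a wall between $-e_1$ and $e_1$, with gates in it. The third is a barrier, which is raised whenever the gate behind it is open.

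For a cube $D'\subset D$ and $0<h<1$, let $u_{D',h}$ equal $e_1$ on $D'\times(0,h)$ and $-e_1$ elsewhere.

\emph{Step 2: $\Frel[u_{D,h}]\le5\kappa$.} For large $k$, let $v_k=v_k(s)$ start from $-e_1$ and be locally constant apart from four moves:
\begin{itemize}
\item on $(0,\eps_k)$ it goes straight to $-3L_ke_1$;
\item while $\alpha_k=1$ it follows a half circle of radius $3L_k$ to $3L_ke_1$;
\item on $(4\eps_k,5\eps_k)$ it goes straight to $e_1$;
\item on $(h,h+\eps_k)$ it goes straight to $-e_1$.
\end{itemize}
Then $\|v_k-u_{D,h}\|_1\le C\eps_kL_k\to0$. No barrier is met, and the wall contributes only in the last move. Hence $\F[v_k]\le\kappa+W+3\pi L_k\gamma(3L_k)$. The last term tends to zero because $\gamma$ is monotone and integrable.

\emph{Step 3: Small cubes.} With $E_0:=\min(W,\frac12\int_2^3\gamma)$, we claim that
\begin{equation}\label{smallcubes}
\Frel[u_{D',h}]\ge\min\bigl(E_0,\tfrac85W|D'|\bigr).
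\end{equation}
Let $v\in\W^{1,1}$ and $\chi_k:=\int_0^{|v|/L_k}\beta$. Then $\int_{D\times I_k}|\nabla\chi_k|\le\F[v]/(\Lambda_kL_k)$. Stretch $D\times I_k$ to a unit cube and apply the Poincar\'e inequality. With $c_k$ the mean of $\chi_k$ on $D\times I_k$, this gives
\[
\int_D\sup_{s\in I_k}|\chi_k(x',s)-c_k|\dd x'\le\frac{C_d}{\eps_k}\int_{D\times I_k}|\nabla\chi_k|\dd x\le C_d\Lambda_k^{-1/2}\F[v].
\]
Let $N$ be the set of $x'$ for which this supremum is at least $1/2$ for some $k$. We fix $\Lambda_0$ so large that $|N|\le2C_d\Lambda_0^{-1/2}\F[v]\le\F[v]/(8W)$.

Now let $v$ run through a sequence converging to $u_{D',h}$ with $\F[v]\le E_0$, so that $|N|\le1/8$. Suppose $c_k>1/2$ for some $k$. Then every vertical line over $D\setminus N$ contains a point where $|v|>L_k\ge3$. Except for a set of measure $o(1)$, these lines also contain a point where $|v|<2$. This gives $\F[v]\ge(\frac78-o(1))\int_2^3\gamma$, which is eventually impossible.

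So eventually $c_k\le1/2$ for all $k$. For $x'\notin N$ and $s\in I_k$ we then have $\chi_k<1$, hence $|v|<2L_k$. These lines use no gate, so $g(x,v)\ge W\xi(v\cdot e_1)$ along them. Over $D'$, except for a set of measure $o(1)$, they cross the support of $\xi$ twice. Therefore
\[
\F[v]\ge2W(|D'|-|N|)-o(1)\ge2W|D'|-\tfrac14\F[v]-o(1),
\]
which proves \eqref{smallcubes}.

\emph{Step 4.} Divide $D$ into finitely many cubes $D_i$ with $\frac85W|D_i|\le E_0$. For every $h$,
\[
\sum_i\Frel[u_{D_i,h}]-\Frel[u_{D,h}]\ge\tfrac{32}5\kappa-5\kappa>0.
\]
All terms are finite, by mollification. If a density $\Theta$ existed, the left side would be its integral over the lateral faces in $\Omega$ of the boxes $D_i\times(0,h)$. That integral tends to $0$ as $h\to0$ by dominated convergence, a contradiction.
\end{proof}

\subsection{An infinite gap}
For unbounded $u$ there is a second obstruction, of Lavrentiev type. Maps of bounded energy can be forced to follow paths whose lengths are not summable.

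\begin{proposition}\label{propgap}
Let $m\ge2$ and let $\gamma,\Gamma$ be radial bounds with $\inf\gamma=0$ and $\int_1^\infty\frac{\mathrm dt}{t\Gamma(t)}<\infty$. On $\Omega=B(0,\frac12)$ there are a weight $g$ obeying these bounds and $u\in\BV(\Omega;\R^m)$ such that $\E[u]<\infty=\Frel[u]$ for $f=g|A|$.
\end{proposition}

\begin{proof}
\emph{Step 1: The map.} Since $\sum_k1/\Gamma(2^{k/3})<\infty$, there are $b_k>0$, $k\ge0$, with $\sum b_k\le1$ and $b_k\Gamma(2^{k/3})\to\infty$. Put
\[
a_k:=\sum_j2^{-|j-k|/2}b_j,\qquad R_k:=2^{k(d-1)}a_k.
\]
Then $b_k\le a_k\le1$, $\sum a_k<\infty$ and $\sqrt2\le R_{k+1}/R_k\le2^d$. In particular,
\begin{equation}\label{ak}
a_k\Gamma(cR_k)\to\infty\quad\text{for every }c>0.
\end{equation}
Let $y_k:=R_k(\cos\frac{2\pi k}3,\sin\frac{2\pi k}3,0,\dots,0)$, and let $u:=y_k$ on
\[
D_k:=\{x\in\Omega:2^{-k-2}<|x|<2^{-k},\ (-1)^kx_d>0\},\qquad k\ge0.
\]
These sets partition $\Omega$ up to a null set. The interfaces are $\Sigma_{kl}:=\overline D_k\cap\overline D_l$, where from now on $l\in\{k-1,k-2\}$. Their area is at most $C2^{-k(d-1)}$, so $u\in\BV$.

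Up to rotation, the triangles with vertices $R_k^{-1}y_k$, $R_k^{-1}y_{k-1}$, $R_k^{-1}y_{k-2}$ lie in a compact family of nondegenerate triangles containing $0$ in their interior. So we can fix $c\in(0,\frac1{10})$ such that each of their sides is at distance at least $4c$ from $0$ and from the opposite vertex. Note also that $|y_k-y_l|\ge R_k$. Below we consider only $k\ge3$ with $cR_k\ge1$.

Choose a connected Lipschitz domain $V_{kl}$, compactly contained in the interior of $\overline D_k\cup\overline D_l$, that contains nine tenths of each of $D_k$ and $D_l$. By self-similarity we may take all the $V_{kl}$ to be dilated and reflected copies of two fixed domains.

\emph{Step 2: The weight.} Choose an infinite set $\mathcal K$ of indices with $\sum_{k\in\mathcal K}\gamma(cR_k)<\infty$. Put $n_k:=1/a_k$ for $k\in\mathcal K$ and $n_k:=1$ otherwise. With $e:=(y_k-y_l)/|y_k-y_l|$, let $Z_{kl}$ be a polygonal zigzag from $y_l$ to $y_k$ whose unit tangent has component $1/n_k$ along $e$. We keep it within distance $1$ of the segment $[y_l,y_k]$. Its length is $n_k|y_k-y_l|$. Let
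\[
\theta_{kl}(y):=\min(1,\dist(y,Z_{kl})/\eta_{kl}),
\]
where $\eta_{kl}\in(0,1)$ is so small that:
\begin{enumerate}[(1)]
\item $\eta_{kl}\le\dist(\Sigma_{kl},V_{k'l'})$ whenever $(k',l')\ne(k,l)$;
\item the distance from $y_l$ to $y_k$ for the weight $n_k^{-1}+\theta_{kl}$ is at least $R_k/2$.
\end{enumerate}
Suppose (2) failed for arbitrarily small $\eta_{kl}$. The offending curves have bounded Euclidean length. By compactness, lower semicontinuity and monotone convergence, some Lipschitz curve $p$ from $y_l$ to $y_k$ would satisfy $\int(n_k^{-1}+\one_{\{p\notin Z_{kl}\}})|p'|\le R_k/2$. But this integrand is at least $p'\cdot e$ almost everywhere, and $\int p'\cdot e\ge R_k$. So (2) can be arranged.

Define
\[
\theta(x,y):=\min\Bigl(1,\inf_{k,l}\frac{\dist((x,y),\Sigma_{kl}\times Z_{kl})}{\eta_{kl}}\Bigr),\qquad g:=(1-\theta)\gamma(|y|)+\theta\,\Gamma(|y|).
\]
Only finitely many terms matter for bounded $y$, so $g$ is continuous. Since $g\le\gamma(cR_k)$ on $\Sigma_{kl}\times Z_{kl}$, \eqref{Supper} gives
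\[
\E[u]\le C+C\sum_k\gamma(cR_k)n_ka_k<\infty.
\]
Fix $E<\infty$. If $v\in\W^{1,1}$ and $\F[v]\le E$, then (1) and \eqref{ak} give, uniformly in $v$,
\begin{equation}\label{offZ}
\int_{V_{kl}\cap\{|v|\ge cR_k\}}\theta_{kl}(v)|\nabla v|\dd x\le\frac E{\Gamma(cR_k)}=o(a_k)\quad\text{as }k\to\infty.
\end{equation}

\emph{Step 3: Propagation.} Put $\delta:=c/8$. Call $k$ \emph{good} if $|v-y_k|\le\delta R_k$ on at least half of $D_k$. We claim that there is $k_0=k_0(E)$ such that, if $k\ge k_0$ and both $k-1$ and $k-2$ are good, then $k$ is good.

The two sets $T_l:=[y_l,y_k]\cup\overline{B(y_l,\delta R_k)}$ meet only at $y_k$. By compactness of the family of triangles, there is $\delta'\in(0,\delta)$, independent of $k$, such that any point within $2\delta'R_k$ of both sets is within $\delta R_k$ of $y_k$. Let
\[
\phi(y):=\min\bigl((\dist(y,T_l)-\delta'R_k)^+,\ \delta'R_k\bigr).
\]
For large $k$ we have $\theta_{kl}(y)=1$ and $|y|\ge cR_k$ wherever $0<\phi(y)<\delta'R_k$. Hence $\int_{V_{kl}}|\nabla(\phi\circ v)|=o(a_k)$ by \eqref{offZ}. Since $l$ is good, $\phi\circ v$ vanishes on a fixed fraction of $V_{kl}$. By the Poincar\'e inequality, its mean over $V_{kl}$ is $o(2^{k(d-1)}a_k)=o(R_k)$. So $\dist(v,T_l)<2\delta'R_k$ on all but a fraction $o(1)$ of $V_{kl}$. This holds for both values of $l$ on a fraction $\frac8{10}-o(1)$ of $D_k$, which proves the claim.

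\emph{Step 4.} Suppose $\Frel[u]<E$. A map $v\in\W^{1,1}$ with $\F[v]\le E$ that is close enough to $u$ makes $k_0-1$ and $k_0-2$ good. Hence it makes every $k\ge k_0$ good. Fix such a $v$.

Take a large $k\in\mathcal K$ and $l=k-1$. Now let $\phi(y)$ be the minimum of $cR_k$ and the distance from $y_l$ to $y$ for the weight $a_k+\theta_{kl}\le2$. Then $\phi\le cR_k/4$ on $\overline{B(y_l,\delta R_k)}$, and $\phi=cR_k$ on $\overline{B(y_k,\delta R_k)}$ by (2). Also $\phi=cR_k$ on $B^m_{cR_k}$, because a curve from $y_l$ to this ball has length at least $3cR_k-2\ge cR_k$ in $\{\theta_{kl}=1\}$. The Poincar\'e inequality and \eqref{offZ} give, with $c'>0$ independent of $k$,
\[
c'a_k\le\int_{V_{kl}}|\nabla(\phi\circ v)|\dd x\le a_k\int_{V_{kl}}|\nabla v|\dd x+o(a_k).
\]
So $\int_{V_{kl}}|\nabla v|\ge c'/2$ for infinitely many $k$. Since $|V_{kl}|\to0$, this contradicts $\nabla v\in\Lp^1$.
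\end{proof}

\section{Localisation at diffuse points}\label{secdiff}

In this section and the next, $u_j\in\W^{1,1}(\Omega;\R^m)$ converge in $\Lp^1$ to $u\in\BV(\Omega;\R^m)$, with $\sup_j\F[u_j]<\infty$. We put $f_j:=f(\cdot,u_j,\nabla u_j)$ and assume that $f_j\Ld$ converges weakly* on $\Omega$ to a measure $\mu$. No condition on $g$ is needed for the diffuse densities of $\mu$. For quasiconvex $f$ with a strong recession function, the next result is \cite[Proposition~4.1]{RS}.

\begin{proposition}\label{propdiff}
At $\Ld$-almost every point and $|D^cu|$-almost every point, respectively,
\[
\frac{\mathrm d\mu}{\mathrm d\Ld}\ge Qf(\cdot,u,\nabla u),\qquad\frac{\mathrm d\mu}{\mathrm d|D^cu|}\ge(Qf)^\#\Bigl(\cdot,u,\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\lambda$ be $\Ld$ or $|D^cu|$. Take $x_0$ at which $\mathrm d\mu/\mathrm d\lambda$ exists and is finite, and which is a $\lambda$-Lebesgue point of $u$ and of $\mathrm dDu/\mathrm d\lambda$. Write $B_r=B(x_0,r)$. If $\lambda=|D^cu|$, we also require $r^d=o(\lambda(B_r))$. If $\lambda=\Ld$, we require $x_0$ to be a Lebesgue point of the bounded measurable map $x\mapsto f(x,\cdot,\cdot)\in\Ct(K)$ for every compact set $K$. These conditions hold $\lambda$-almost everywhere.

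Let $y_0:=u(x_0)$ and $h:=f(x_0,y_0,\cdot)$. If $g(x_0,y_0)=0$, then $h=0$ and there is nothing to prove. Otherwise put $c:=g(x_0,y_0)/2$ and fix $\eps>0$. By (F2) there are $\delta,T>0$ such that, for $|x-x_0|\le\delta$ and $|y-y_0|\le\delta$,
\[
g(x,y)\ge c\quad\text{and}\quad h(A)\le f(x,y,A)+\eps|A|+e(x)\quad\text{for all }A,
\]
where $e(x):=\sup\{|f(x,y,A)-h(A)|:|y-y_0|\le\delta,\ |A|\le T\}$ is bounded. After decreasing $\delta$, the choice of $x_0$ gives $\limsup_{r\to0}\lambda(B_r)^{-1}\int_{B_r}e\dd x\le\eps$ in both cases.

For $i=1,\dots,N$ let $s_i:=2^{-i}\delta$, and define the $1$-Lipschitz map
\[
\varphi_i(y):=y_0+\min\bigl(|y-y_0|,(2s_i-|y-y_0|)^+\bigr)\frac{y-y_0}{|y-y_0|}.
\]
It is the identity on $B(y_0,s_i)$ and is constant outside $B(y_0,2s_i)$. Hence, almost everywhere on $B_\delta$,
\[
Qh(\nabla(\varphi_i\circ u_j))\le\Bigl(1+\frac\eps c\Bigr)f_j+e+C\one_{\{|u_j-y_0|>s_N\}}+Cf_j\one_{\{s_i<|u_j-y_0|<2s_i\}},
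\]
with $C$ independent of $\eps$ and $N$. The last sets are disjoint for different $i$. We average over $i$, integrate over $B_r$, and apply Theorem~\ref{thmADM} to each sequence $(\varphi_i\circ u_j)_j$. On $X:=\{|u-y_0|<s_N\}\setminus\J_u$ we have $\widetilde D(\varphi_i\circ u)=\widetilde Du$. Therefore
\begin{multline*}
\int_{B_r\cap X}Qh(\nabla u)\dd x+\int_{B_r\cap X}(Qh)^\#\Bigl(\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Bigr)\dd|D^cu|\\
\le\Bigl(1+\frac\eps c+\frac CN\Bigr)\mu(\overline B_r)+\int_{B_r}e\dd x+C|B_r\setminus X|.
\end{multline*}
Both $\lambda(B_r\setminus X)$ and $|B_r\setminus X|$ are $o(\lambda(B_r))$. The functions $Qh$ and $(Qh)^\#$ are nonnegative and Lipschitz. Divide by $\lambda(B_r)$ and let $r\to0$, then $N\to\infty$ and $\eps\to0$.
\end{proof}

\section{Localisation at jump points}\label{secjump}

For the lower bound, (G2) and (G4) are used only through their common consequence
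\begin{equation}\label{complete}
g(x,y)\ge\gamma(|y|)\ \text{ for }|y|\ge R,\quad\text{with $\gamma>0$ continuous and }\int_1^\infty\gamma(t)\dd t=\infty.
\end{equation}
Fix $x_0\in\Omega$, $r_n\to0$ and $u_0=u_{a,b,\nu}$, and write $\F_n:=\F_{x_0,r_n}$.

\begin{lemma}\label{lemtrunc}
Assume \textup{(G1)} or \eqref{complete}. Let $v_n\in\W^{1,1}(\bB;\R^m)$ satisfy $E:=\sup_n\F_n[v_n]<\infty$, and let $\eps>0$. There are uniformly bounded maps $\bar v_n\in\W^{1,1}(\bB;\R^m)$ with $\F_n[\bar v_n]\le\F_n[v_n]+\eps$ for large $n$. They have trace $u_0$ if the $v_n$ do, and they converge to $u_0$ in $\Lp^1$ if the $v_n$ do. In particular, $S_f^{\mathrm b}=S_f$.
\end{lemma}

\begin{proof}
Increase $R$ so that $R>1+\max(|a|,|b|)$.

\emph{Case 1: \textup{(G1)} holds.} Put $M_i:=2^iR$. For $|y|>M_i$ we have
\[
g(x,P_{M_i}y)\lip P_{M_i}(y)\le C\frac{M_i}{|y|}g(x,y).
\]
The sum of $M_i/|y|$ over all $i$ with $M_i<|y|$ is at most $2$. Hence
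\[
\frac1N\sum_{i=1}^N\F_n[P_{M_i}v_n]\le\F_n[v_n]+\frac{CE}N+C_Nr_n.
\]
Fix a large $N$, and take $\bar v_n=P_{M_i}v_n$ with the best $i\le N$. Since $|\bar v_n-u_0|\le|v_n-u_0|$, the assertions on traces and limits follow.

\emph{Case 2: \eqref{complete} holds.} The $\gd^g_{x_0}$-distance $\psi(y)$ from $y$ to $B^m_R$ is proper. Fix $T>1$, and choose $L$ with $\{\psi\le T+1\}\subset B^m_L$. For large $n$,
\[
\tfrac12g(x_0,y)\le g(x,y)\le2g(x_0,y)\quad\text{if }|x-x_0|\le r_n,\ R\le|y|\le L.
\]
Since $\psi=0$ on $B^m_R$ and $\lip\psi\le g(x_0,\cdot)$, the coarea formula gives
\[
\int_1^T\Per(\{\psi(v_n)>t\};\bB)\dd t\le2E.
\]
So there is $t_n\in(1,T)$ with $t_n\Per(\{\psi(v_n)>t_n\};\bB)\le2E/\log T$.

Let $w_n:=v_n\one_{\{\psi(v_n)\le t_n\}}$. Then $|w_n|\le L$ and $|w_n-u_0|\le C|v_n-u_0|$. A point $y$ with $\psi(y)\le t_n$ can be joined to $B^m_R$ by a curve of $g(x_0,\cdot)$-length less than $t_n+1$. Stopped at its first visit to $B^m_R$, this curve lies in $\{R\le|y|\le L\}$. Thus $\gd^{g_L}_x(y,0)\le Ct_n$ for $|x-x_0|\le r_n$, with $C$ independent of $T$.

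Proposition~\ref{propsmooth}(b) now gives $\bar v_n$ with the trace of $w_n$, such that $|\bar v_n|\le L$, $\|\bar v_n-w_n\|_1\le1/n$ and
\[
\F_n[\bar v_n]\le\F_n[v_n]+Cr_n+\frac{CE}{\log T}+\frac1n.
\]
It remains to choose $T$ large.
\end{proof}

\begin{proposition}\label{propjump}
Assume \textup{(G1)}, \textup{(G3)} or \eqref{complete}. Then
\[
\frac{\mathrm d\mu}{\mathrm d\Hd\res\J_u}\ge S_f(\cdot,u^+,u^-,n_u)\quad\text{$\Hd$-almost everywhere on }\J_u.
\]
\end{proposition}

\begin{proof}
At $\Hd$-almost every $x_0\in\J_u$, the density on the left is the finite limit
\[
\mu_0:=\lim_{r\to0}\frac{\mu(\overline{B(x_0,r)})}{\omega_{d-1}r^{d-1}}.
\]
Let $(a,b,\nu)=(u^+,u^-,n_u)(x_0)$. A diagonal argument gives $r_n\to0$ and maps $v_n=u_{j_n}(x_0+r_n\,\cdot)$ with $v_n\to u_0$ in $\Lp^1(\bB;\R^m)$ and $\limsup_n\F_n[v_n]\le\omega_{d-1}\mu_0$. We turn these maps into a cell sequence.

\emph{Step 1.} We modify $v_n$, keeping the limit $u_0$ and adding at most $\eps$ to the energy, so that each $v_n$ is bounded and
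\begin{equation}\label{Delta}
\Delta_n(z):=\gd^G_{x_0+r_nz}(v_n(z),u_0(z))\to0\quad\text{in }\Lp^1(\bB).
\end{equation}
Under (G1) or \eqref{complete}, Lemma~\ref{lemtrunc} lets us assume $|v_n|\le L$. We take $G=g_L$, and then $\Delta_n\le C|v_n-u_0|$.

Under (G3) we take $G=g$. The function $\psi(y):=\rho(y)+|y|$ is proper, and $\lip\rho\le g(x,\cdot)$ for all $x$. So $\psi\circ v_n\in\BV$ by \eqref{chain}. For fixed $n$, the coarea formula gives a sequence of levels $t\to\infty$ along which $t\Per(\{\psi(v_n)>t\};\bB)\to0$. By (G3), the jumps of $v_n\one_{\{\psi(v_n)\le t\}}$ have $\gd^g_x$-size at most $Ct$. Choose such a level $t=t_n$ large enough and apply Proposition~\ref{propsmooth}(c). This makes each $v_n$ bounded, with an error $o(1)$ in $\Lp^1$ and an increase $o(1)$ in energy.

For the new maps, $\int_\bB|\nabla(\rho\circ v_n)|\le\F_n[v_n]$ and $\rho\circ v_n$ converges in measure. By the Sobolev--Poincar\'e inequality, $(\rho\circ v_n)_n$ is bounded in $\Lp^{d/(d-1)}$. Hence $\Delta_n\le C(1+|v_n|+\rho\circ v_n)$ is equi-integrable. As $\Delta_n\to0$ in measure, \eqref{Delta} follows.

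\emph{Step 2.} By \eqref{Delta} and Fubini's theorem, there are radii $s_n<1$ with $s_n\to1$ such that $\int_{\partial B(0,s_n)}\Delta_n\dd\Hd\to0$ and $v_n$ agrees with its trace on this sphere. Let $w_n:=v_n$ on $B(0,s_n)$ and $w_n:=u_0$ outside. The outer shell has bulk energy $O(r_n)$. For the weight $G(x_0+r_nz,y)$, the singular part of $w_n$ costs at most
\[
\int_{\partial B(0,s_n)}\Delta_n\dd\Hd+C(1-s_n)\to0.
\]
Proposition~\ref{propsmooth}(b) or (c) gives $\hat v_n\in\A(a,b,\nu)$ with
\begin{equation}\label{cell}
\hat v_n\to u_0\text{ in }\Lp^1,\qquad\limsup_{n\to\infty}\F_n[\hat v_n]\le\omega_{d-1}\mu_0+\eps.
\end{equation}
Under (G1) or \eqref{complete} these maps are uniformly bounded. In every case they form a cell sequence, and we let $\eps\to0$.
\end{proof}

\section{Recovery sequences and the relaxation formula}\label{secrec}

\subsection{Removing the singular part}\label{secremove}
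The first lemma replaces most of $D^su$ by gradients, at the optimal cost.

\begin{lemma}\label{lempatch}
Let $G\ge g$ be continuous with $\inf G>0$, and let $u\in\BV(\Omega;\R^m)$ satisfy $\Rs_G[u]<\infty$. Let $S=S_f^{\mathrm b}$; if $u$ is bounded, $S=S_f$ is also allowed. Put
\[
\tau:=(Qf)^\#\Bigl(\cdot,u,\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Bigr)|D^cu|+S(\cdot,u^+,u^-,n_u)\,\Hd\res\J_u.
\]
For every $\eps>0$ there is $w\in\BV(\Omega;\R^m)$, equal to $u$ near $\partial\Omega$ and bounded if $u$ is bounded, such that
\[
\|w-u\|_1+|\{w\ne u\}|+\Rs_G[w]<\eps,\qquad\int_{\{w\ne u\}}Qf(x,w,\nabla w)\dd x\le\tau(\Omega)+\eps.
\]
\end{lemma}

\begin{proof}
By \eqref{Supper}, $\tau(\Omega)\le C_dC_0\Rs_G[u]<\infty$. Let $\sigma:=|D^su|$. By differentiation of measures, at $\sigma$-almost every $x_0$ the balls $B_r=B(x_0,r)$ satisfy $r^d=o(\sigma(B_r))$ and
\begin{equation}\label{YM}
|Du|(B_r\cap Y_M)+\Rs_G[u;B_r\cap Y_M]=o(\sigma(B_r))\quad\text{for every integer }M>|u^\pm(x_0)|.
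\end{equation}
We claim that for $\sigma$-almost every $x_0$ there are radii $r\to0$ with $|Du|(\partial B_r)=0$, maps $w_r\in(\W^{1,1}\cap\Lp^\infty)(B_r;\R^m)$ and a constant $M$ such that
\begin{gather}
\int_{B_r}Qf(x,w_r,\nabla w_r)\dd x\le\tau(B_r)+\eps\sigma(B_r),\label{p1}\\
\int_{B_r}|w_r-u|\dd x+\int_{\partial B_r}|w_r-u|\dd\Hd=o(\sigma(B_r)).\label{p2}
\end{gather}
Moreover $|w_r|\le M$ on $\partial B_r$, and also in $B_r$ if $S=S_f^{\mathrm b}$.

\emph{Step 1: Jump points.} At $\Hd$-almost every $x_0\in\J_u$, with data $(a,b,\nu)$, the measures $\sigma$ and $\tau$ have $(d-1)$-dimensional densities $|a-b|>0$ and $S(x_0,a,b,\nu)$. Take a cell sequence admissible for $S$ with
\[
\F_{x_0,r_n}[v_n]<\omega_{d-1}\bigl(S(x_0,a,b,\nu)+\tfrac\eps2|a-b|\bigr)\quad\text{for all }n.
\]
By continuity in $r$, we may perturb $r_n$ so that $|Du|(\partial B_{r_n})=0$. Put $w_{r_n}(x):=v_n((x-x_0)/r_n)$. Then \eqref{p1} holds for large $n$. The first integral in \eqref{p2} is $O(r_n^d)$. The second is $o(r_n^{d-1})$, by strict convergence of the blow-ups of $u$.

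\emph{Step 2: Cantor points.} Let $y_0:=u(x_0)$, $A_0:=\frac{\mathrm dD^cu}{\mathrm d|D^cu|}(x_0)$ and $\kappa:=(Qf)^\#(x_0,y_0,A_0)$. Put $X_\delta:=\{|u-y_0|<\delta\}\setminus\J_u$. At $|D^cu|$-almost every $x_0$ we have $\tau(B_r)/\sigma(B_r)\to\kappa$ and, for all $\delta>0$,
\[
|Du-A_0\sigma|(B_r)+|Du|(B_r\setminus X_\delta)=o(\sigma(B_r)).
\]
Use \eqref{Qcont}, the Lipschitz continuity of $Qf(x_0,y_0,\cdot)$ and the definition of $\kappa$. They give $\delta>0$ and $C$ such that, for $|x-x_0|\le\delta$ and $|y-y_0|\le\delta$,
\[
Qf(x,y,A)\le C+k(A),\qquad k(A):=(\kappa+\tfrac\eps2)|A|+C\bigl|A-|A|A_0\bigr|.
\]
Let $\pi$ be the projection onto $\overline{B(y_0,\delta)}$, and let $\bar u:=\pi\circ u$. By locality, $|D(u-\bar u)|\le2|Du|\res(\Omega\setminus X_\delta)$. For small $r$, the map $u-\bar u$ vanishes on half of $B_r$. The Poincar\'e and trace inequalities give
\[
\frac1r\int_{B_r}|u-\bar u|\dd x+\int_{\partial B_r}|u-\bar u|\dd\Hd\le C|D(u-\bar u)|(B_r)=o(\sigma(B_r)).
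\]
Since $k$ is Lipschitz and positively one-homogeneous,
\[
\int_{B_r}k\Bigl(\frac{\mathrm dD\bar u}{\mathrm d|D\bar u|}\Bigr)\dd|D\bar u|=\bigl(\kappa+\tfrac\eps2+o(1)\bigr)\sigma(B_r).
\]
Approximate $\bar u$ strictly on $B_r$ by $\W^{1,1}$ maps with the same trace. Composing them with $\pi$ preserves both the trace and the strict convergence. By Reshetnyak's theorem, a sufficiently close approximant $w_r$ satisfies \eqref{p1} and \eqref{p2}. This proves the claim.

\emph{Step 3: Keeping the large values of $u$.} Increase $M$ to an integer for which \eqref{YM} holds, with $M>\|u\|_\infty$ if $u$ is bounded. The derivative of $(|u|-M)^+$ is dominated by $|Du|\res Y_M$. By the coarea formula and \eqref{YM}, there is $t_r\in(M,M+1)$ such that $\{|u|>t_r\}$ has finite perimeter in $\Omega$ and
\[
\Per(\{|u|>t_r\};B_r)=o(\sigma(B_r)).
\]
We replace $u$ by $w_r$ only on $F_r:=B_r\cap\{|u|\le t_r\}$. The resulting map is
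\[
w=u+(w_r-P_{M+1}u)\one_{F_r}\in\BV.
\]
We show that
\begin{equation}\label{p3}
\Rs_G[w;\overline B_r]=o(\sigma(B_r)).
\end{equation}
Where $F_r$ has density $1$, the map $w$ has no singular part. Where $F_r$ has density $0$, it has the singular part of $u$. In $B_r$ such points belong to $Y_M$, up to an $\Hd$-null set, so \eqref{YM} applies. On $\partial B_r$ they carry no mass.

On $\partial^*F_r$, the map $w$ jumps from the trace of $w_r$ to the outer trace $u^{\rm out}$ of $u$. The inner trace satisfies $|u^{\rm in}|\le M+1$, and
\[
\gd_x^G(w_r,u^{\rm out})\le\gd_x^G(w_r,u^{\rm in})+\gd_x^G(u^{\rm in},u^{\rm out}).
\]
On $\partial^*F_r\cap\partial B_r$ the second term vanishes and the first is at most $C_M|w_r-u|$, so \eqref{p2} applies. The set $\partial^*F_r\cap B_r$ is empty if $u$ is bounded. Otherwise $|w_r|\le M$, so the first term is at most $C_M$ on this set, whose measure is $o(\sigma(B_r))$. Since $|u^{\rm out}|\ge t_r$ there, the second term integrates to at most $\Rs_G[u;B_r\cap Y_M]$. This proves \eqref{p3}.

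\emph{Step 4: Covering.} Keep those balls $\overline B_r\subset\Omega$ for which $|B_r|$ and the left sides of \eqref{p2} and \eqref{p3} are at most $\eps\sigma(B_r)$. They form a fine cover of $\sigma$-almost all of $\Omega$, and $\Rs_G[u;\cdot]\ll\sigma$. By the Vitali--Besicovitch theorem, finitely many disjoint ones leave out a set of $\Rs_G[u;\cdot]$-measure less than $\eps$. Make the replacement of Step~3 in each of them and sum. This gives the assertion with $(3\sigma(\Omega)+1)\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propsmooth}]
First let $G$ be any continuous weight with $\inf G>0$ and $\Rs_G[w]<\infty$. The convex integrand $\hat f:=G(x,y)(1+|A|)$ satisfies (F1) with weight $G$ and constant $1$. It also satisfies (F2). Starting from $w_0:=w$, apply Lemma~\ref{lempatch} to $\hat f$ repeatedly. This gives maps $w_k$ with the trace of $w$ and sets $N_k:=\{w_{k+1}\ne w_k\}$ such that
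\begin{gather*}
\|w_{k+1}-w_k\|_1+|N_k|+\Rs_G[w_{k+1}]<\eps_k,\\
\int_{N_k}\hat f(x,w_{k+1},\nabla w_{k+1})\dd x\le C_d\Rs_G[w_k]+\eps_k.
\end{gather*}
Here we choose $\eps_k\le2^{-k}\eps$ so small that also $\int_{N_k}|\nabla w_k|\le2^{-k}$.

Since $\inf G>0$, both $\|\nabla w_{k+1}-\nabla w_k\|_1$ and $|D^sw_k|(\Omega)$ are summable. So $w_k$ converges in the $\BV$ norm to some $v\in\W^{1,1}$ with the trace of $w$, and $\|v-w\|_1\le2\eps$. By the Borel--Cantelli lemma, almost every point of $\{v\ne w\}$ lies in a last set $N_k$. At almost every such point $(v,\nabla v)=(w_{k+1},\nabla w_{k+1})$. Hence
\begin{equation}\label{crude}
\int_{\{v\ne w\}}G(x,v)(1+|\nabla v|)\dd x\le C_d\Rs_G[w]+C\eps.
\end{equation}
Taking $G=1+g$ proves (a).

For (b), use \eqref{crude} with $G=g_L+\delta$ and replace $v$ by $P_Lv$. This does not enlarge $\{v\ne w\}$, and $f(x,P_Lv,\nabla(P_Lv))\le C_0g_L(x,v)(1+|\nabla v|)$. By dominated convergence, $\Rs_{g_L+\delta}[w]\to\Rs_{g_L}[w]$ as $\delta\to0$.

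For (c), note that $\limsup_{L\to\infty}\gd_x^{g_L}\le\gd^g_x$, because every curve is bounded. Also $\gd_x^{g_L}(w^+,w^-)\le C|w^+-w^-|$ uniformly in $L\ge\|w\|_\infty$. So $\limsup_{L\to\infty}\Rs_{g_L}[w]\le\Rs_g[w]$, and (c) follows from (b).
\end{proof}

\subsection{Recovery sequences}
The passage from $Qf$ to $f$ is the usual oscillation construction. We carry it out separately on level sets of $|v|$, since $g(\cdot,v)$ need not be integrable.

\begin{lemma}\label{lemQ}
For $v\in\W^{1,1}(\Omega;\R^m)$ and $\eps\in(0,1)$ there is $\bar v\in\W^{1,1}(\Omega;\R^m)$ with $\|\bar v-v\|_\infty\le\eps$ and
\[
\F[\bar v]\le\int_\Omega Qf(x,v,\nabla v)\dd x+\eps(1+|\Omega|).
\]
\end{lemma}

\begin{proof}
By \eqref{Qf} there is a first index $i=i(x)$ with
\[
\int_{(0,1)^d}f(x,v(x),\nabla v(x)+\nabla\phi_i(z))\dd z\le Qf(x,v(x),\nabla v(x))+\eps\min(1,g(x,v(x))).
\]
It is measurable in $x$ and equals $1$ where $g(x,v(x))=0$. By (F1),
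\[
\int_{(0,1)^d}|\nabla\phi_{i(x)}|\dd z\le(C_0+1)(1+|\nabla v(x)|).
\]
Choose $-1=t_0<t_1<\cdots\to\infty$ with $|\{|v|=t_k\}|=0$. Fix $k\ge1$ and let $\Omega_k:=\{t_{k-1}<|v|<t_k\}$. On this set $f(x,v,\nabla v)$ is integrable.

Choose finitely many compact sets $K_i\subset\Omega_k\cap\{i(x)=i\}$ and a function $\chi\in\Ct^1_c((t_{k-1},t_k);[0,1])$ such that $\chi(|v|)=1$ on $K:=\bigcup K_i$ and $\int_{\Omega_k\setminus K}f(x,v,\nabla v)<2^{-k-1}\eps$. Let $\zeta_i\in\Ct_c^1(\Omega;[0,1])$ have disjoint supports and equal $1$ near $K_i$. Put
\[
p_k(x):=\chi(|v(x)|)\sum_i\zeta_i(x)\,n^{-1}\phi_i(nx).
\]
As $n\to\infty$, $p_k\to0$ uniformly and
\[
\nabla p_k=\chi(|v|)\sum_i\zeta_i\nabla\phi_i(nx)+O\bigl(n^{-1}(1+|\nabla v|)\bigr).
\]
On $K_i$ we use dominated convergence and periodic averaging. They show that the integrals of $f(x,v+p_k,\nabla v+\nabla p_k)$ and of $|\nabla p_k|$ converge to the integrals over $K_i$ of the two cell averages above. On $\Omega_k\cap\operatorname{supp}\zeta_i\setminus K_i$, for large $n$, both integrands are at most $C(1+|\nabla v|)$, with $C$ independent of the $\zeta_i$. Choosing first tight supports and then a large $n$, we obtain $|p_k|\le\eps$ and
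\begin{align*}
\int_{\Omega_k}f(x,v+p_k,\nabla v+\nabla p_k)\dd x&\le\int_{\Omega_k}Qf(x,v,\nabla v)\dd x+\eps|\Omega_k|+2^{-k}\eps,\\
\int_\Omega|\nabla p_k|\dd x&\le(C_0+1)\int_{\Omega_k}(1+|\nabla v|)\dd x+2^{-k}.
\end{align*}
Since $p_k$ vanishes outside $\Omega_k$, the map $\bar v:=v+\sum_kp_k$ has the required properties.
\end{proof}

\begin{proposition}\label{propupper}
Let $u\in\BV(\Omega;\R^m)$. Under \textup{(F1)} and \textup{(F2)} alone:
\begin{enumerate}[\upshape(i)]
\item if $u$ is bounded, then $\Frel[u]\le\E[u]$, and bounded approximating maps suffice;
\item if $\Rs_{1+g}[u]<\infty$, then $\Frel[u]\le\E^{\mathrm b}[u]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lempatch} with $G=1+g$, taking $S=S_f$ in (i) and $S=S_f^{\mathrm b}$ in (ii). To the resulting map apply part (c), respectively part (a), of Proposition~\ref{propsmooth}. This gives $v\in\W^{1,1}$ with $\|v-u\|_1<2\eps$ for which $\int_\Omega Qf(x,v,\nabla v)\dd x$ exceeds the asserted bound by at most $C\eps$. Lemma~\ref{lemQ} finishes the proof. In case (i), each of the three steps preserves boundedness.
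\end{proof}

\begin{theorem}\label{thmupper}
Under any one of \textup{(G1)--(G4)}, $\Frel[u]\le\E[u]$ for all $u\in\BV(\Omega;\R^m)$.
\end{theorem}

\begin{proof}
Assume $\E[u]<\infty$, so that $\int_\Omega g(x,u)\dd|\widetilde Du|<\infty$. In Cases~1 and~2 we find bounded $\BV$ maps $u_k\to u$ in $\Lp^1$ with $\limsup_k\E[u_k]\le\E[u]$. Proposition~\ref{propupper}(i) and a diagonal argument then give the result, with bounded approximating maps.

\emph{Case 1: \textup{(G1)} holds.} Let $M>R$, $N\ge1$ and $t_i:=M(1+i/N)$. For $0\le i<N$, let $\varphi_i(y):=\ell_i(|y|)y/|y|$. Here $\ell_i(s)=s$ on $[0,t_i]$, $\ell_i=R$ on $[t_{i+1},\infty)$, and $\ell_i$ is affine in between. Then $\lip\varphi_i\le2N$ on the shell $t_i\le|y|\le t_{i+1}$, and $\lip\varphi_i\le1$ elsewhere. By (G1),
\begin{equation}\label{avg}
\frac1N\sum_ig(x,\varphi_i(y))\lip\varphi_i(y)\le Cg(x,y),\qquad\frac1N\sum_ig(x,\varphi_i(y))\one_{\{|y|>t_i\}}\le C+\frac{C_M}N,
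\end{equation}
with $C$ independent of $M$ and $N$.

If $(r_n,v_n)$ is a cell sequence for $(a,b,\nu)$, then $(r_n,\varphi_i\circ v_n)$ is one for $(\varphi_i(a),\varphi_i(b),\nu)$. By \eqref{avg},
\[
\frac1N\sum_i\F_{x,r_n}[\varphi_i\circ v_n]\le C\F_{x,r_n}[v_n]+C_Mr_n.
\]
Hence $N^{-1}\sum_iS_f(x,\varphi_i(a),\varphi_i(b),\nu)\le CS_f(x,a,b,\nu)$.

Write $\E[u;\cdot]$ for the measure defined by the three integrals in $\E[u]$. The measures $\E[\varphi_i\circ u;\cdot]$ and $\E[u;\cdot]$ agree off $Y_M$, and their bulk parts agree on $\{|u|\le t_i\}$. For the remaining diffuse parts we use (F1), the chain rule and \eqref{avg}. Altogether,
\[
\frac1N\sum_i\E[\varphi_i\circ u]\le\E[u]+C\E[u;Y_M]+C|Y_M|+\frac{C_M}N.
\]
Also $\|\varphi_i\circ u-u\|_1\le\int_{Y_M}|u|\dd x$. Let $M\to\infty$, taking $N\ge MC_M$ and the best index $i$.

\emph{Case 2: \textup{(G3)} or \textup{(G4)} holds.} Under (G3) put $\psi(y):=\rho(y)+|y|$ and $\Lambda(t):=t$. Under (G4) put $\psi(y):=|y|$ and $\Lambda(t):=t\Gamma(t)$. By \eqref{calib}, $|\rho(a)-\rho(b)|\le S_f(x,a,b,\nu)$. So \eqref{chain} gives $\psi\circ u\in\BV$ in both cases.

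Since $\int_1^\infty\mathrm dt/\Lambda(t)=\infty$, the coarea formula gives levels $t_k\to\infty$ such that the sets $E_k:=\{\psi(u)>t_k\}$ satisfy $\Lambda(t_k)\Per(E_k;\Omega)\to0$. Moreover $\gd_x^g(0,y)\le C\Lambda(t)$ whenever $\psi(y)\le t$ and $t\ge1$. By \eqref{Supper}, the bounded maps $u_k:=u\one_{\Omega\setminus E_k}$ satisfy
\[
\E[u_k]\le\E[u]+C|E_k|+C\Lambda(t_k)\Per(E_k;\Omega)=\E[u]+o(1).
\]

\emph{Case 3: \textup{(G2)} holds.} Here $S_f^{\mathrm b}=S_f$ by Lemma~\ref{lemtrunc}. By Proposition~\ref{propupper}(ii) it is enough to show that $\Rs_{1+g}[u]<\infty$. This follows from
\begin{equation}\label{length}
\gd^{1+g}_x(a,b)\le C\bigl(S_f^{\mathrm b}(x,a,b,\nu)+|a-b|\bigr),
\end{equation}
with $C$ independent of $x,a,b,\nu$.

To prove \eqref{length}, let $\phi(y)$ be the distance from $b$ to $y$ for the weight $g(x,\cdot)\one_{\{|\cdot|>R\}}$. Then $\phi$ is constant on $B^m_R$, and $\lip\phi\le g(x,\cdot)$. Along a uniformly bounded cell sequence, (G2) and the continuity of $g$ give
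\[
|\nabla(\phi\circ v_n)|\le(1+o(1))\,g(x+r_nz,v_n)|\nabla v_n|.
\]
So $\phi(a)\le S_f^{\mathrm b}(x,a,b,\nu)$ by \eqref{calib}.

Take a curve from $b$ to $a$ whose length for this weight is $\ell$. Its Euclidean length outside $B^m_R$ is at most $\ell/c$. If it meets $B^m_R$, replace the part between its first and last visits by a segment. This segment lies in $B^m_R$ and has length at most $|a-b|+\ell/c$. The new curve has $(1+g)$-length at most $C(\ell+|a-b|)$, which proves \eqref{length}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $u_j\to u$ in $\Lp^1$ with $\liminf_j\F[u_j]<\infty$. Pass to a subsequence that attains the lower limit and generates a measure $\mu$ as in Section~\ref{secdiff}. The measures $\Ld$, $|D^cu|$ and $\Hd\res\J_u$ are mutually singular. So Propositions~\ref{propdiff} and~\ref{propjump} give
\[
\lim_{j\to\infty}\F[u_j]\ge\mu(\Omega)\ge\E[u].
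\]
The reverse inequality is Theorem~\ref{thmupper}.

If $\Hd(\J_u)=0$, the lower bound needs only Proposition~\ref{propdiff}. In that case $\Rs_{1+g}[u]\le|D^cu|(\Omega)+\E[u]$ and $\E^{\mathrm b}[u]=\E[u]$. Hence Proposition~\ref{propupper}(ii) gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(i) A bounded $\Gamma$ implies (G3). If $\int_1^\infty\gamma=\infty$, then \eqref{complete} holds, so the lower bound follows as in the previous proof. The upper bound for bounded $u$ is Proposition~\ref{propupper}(i). The remaining case is Proposition~\ref{propnonlocal}.

(ii) The three alternatives imply (G3), (G2) and (G4), respectively. If all three fail, then $\sup\Gamma=\infty$, $\inf\gamma=0$, and one of the two integrals converges. So Proposition~\ref{propnonlocal} or Proposition~\ref{propgap} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
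Lemma~\ref{lemtrunc} applies to both $f$ and $f^\infty$.

(i) By \eqref{compat}, $|f-f^\infty|\le\eps g|A|+C_{\eps,L}$ for $|y|\le L$. So a uniformly bounded cell sequence has the same lower limit of energies for $f$ as for $f^\infty$. Thus
\[
S_f=S_f^{\mathrm b}=S_{f^\infty}^{\mathrm b}=S_{f^\infty}\le H_f,
\]
and the upper bound holds with $H_f$. The maps in \eqref{cell} are uniformly bounded and converge to $u_0\ne0$. After smoothing, they are eventually admissible for $H_f$. So Proposition~\ref{propjump}, and with it the lower bound, also holds with $H_f$.

(ii) Constant cell sequences give $S_f\le K_f$. If $\gd^g_x(a,b)=0$, the construction in Lemma~\ref{lemS} gives $K_f=0$. Assume therefore that $\gd^g_x(a,b)>0$.

Write the zero set of $g(x,\cdot)$ as $Z_1\cup\dots\cup Z_p$, where the $Z_i$ have $\gd_x^g$-diameter zero and positive mutual distances. Pick $z_i\in Z_i$, taking $z_i=a$ if $a\in Z_i$ and $z_i=b$ if $b\in Z_i$. Put $\rho_i:=\gd_x^g(\cdot,z_i)$. Choose $t_1>0$ so small that the sets $\{\rho_i\le t_1\}$ are disjoint and contain no point of $\{a,b\}$ other than $z_i$. Let $0<t_0<t_1$.

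Take a cell sequence with $|v_n|\le L$ and bounded energies. On the compact set $X:=\{|y|\le L:\rho_i(y)\ge t_0\text{ for all }i\}$, the weight $g(x,\cdot)$ is positive. The existence of $f^\infty$ therefore gives
\[
I_n:=\int_{\{v_n\in X\}}f^\infty(x,v_n,\nabla v_n)\dd z\le\F_{x,r_n}[v_n]+o(1).
\]
By the coarea formula there is $t\in(t_0,t_1)$, depending on $n$, with
\[
t\sum_i\Per(\{\rho_i(v_n)<t\};\bB)\le\frac{I_n}{\log(t_1/t_0)}.
\]
Let $w_n:=z_i$ on $\{\rho_i(v_n)<t\}$ and $w_n:=v_n$ elsewhere. By the choice of $t_1$ we have $|w_n-u_{a,b,\nu}|\le C|v_n-u_{a,b,\nu}|$, so the trace is unchanged. The jumps of $w_n$ have $\gd^g_x$-size at most $t$. Apply Proposition~\ref{propsmooth}(c) on $\bB$ to the frozen integrand $f^\infty(x,\cdot,\cdot)$, and smooth the result. This gives
\[
\omega_{d-1}K_f(x,a,b,\nu)\le\Bigl(1+\frac{C_dC_0}{\log(t_1/t_0)}\Bigr)I_n.
\]
Letting $n\to\infty$ and then $t_0\to0$, we conclude that $K_f\le S_f^{\mathrm b}=S_f$.
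\end{proof}

\end{document}
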